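\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}

\newcommand{\ox}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\pr}[1]{|#1\rangle\langle #1|}
\newcommand{\III}{\mathrm{III}}
\newcommand{\HH}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\B}{\mathcal B}
\newcommand{\Q}{\mathcal Q}
\newcommand{\R}{\mathcal R}
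\newcommand{\cP}{\mathcal P}
\newcommand{\G}{\mathcal G}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathbf X}
\newcommand{\Y}{\mathbf Y}
\newcommand{\Z}{\mathbf Z}
\newcommand{\U}{\mathbf U}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ls}{\mathsf L}
\newcommand{\Rs}{\mathsf R}

\title{Multipartite embezzlement of entanglement, gapped ground states, and the rigidity of hyperfinite triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For two parties in Haag duality there is exactly one hyperfinite universal embezzler of entanglement, the standard form of the hyperfinite type $\III_1$ factor. We develop the corresponding theory for $N\ge3$ parties. A system of commuting factors is a universal embezzler if and only if it tensorially absorbs one explicit system $\U_N$, and $\U_N$ is the only hyperfinite universal embezzler of which two copies can be exchanged by local unitaries. Without the last condition, uniqueness fails. Every hyperfinite type $\III$ factor occurs as an isomorphism invariant of a hyperfinite $N$-partite universal embezzler with Haag duality, although these systems agree across every bipartition. Such embezzlers cannot be classified by countable structures. We also find two states of a tripartite spin chain, differing on finitely many sites, that local operations cannot interconvert with the help of any entangled resource. The source of this rigidity is a chain of message authentication codes. Finally, we answer the question of van Luijk, Stottmeister and Wilming whether multipartite embezzlers occur as ground states. For partitions into sectors, gapped ground states of finite-range Hamiltonians can be universal embezzlers in three or more dimensions, even with translation invariance, and cannot in two.
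\end{abstract}

\tableofcontents

\section{Introduction}

Distant parties cannot create entanglement without communicating, but they can take it from a shared resource without leaving a visible trace. Van Dam and Hayden \cite{vDH} discovered this for two parties, and Leung, Toner and Watrous \cite{LTW} proved it for any number: given finite-dimensional $N$-partite unit vectors $\Phi,\Psi$ and $\eps>0$, there are a finite-dimensional $N$-partite unit vector $\Theta$ and unitaries $w_1,\dots,w_N$, one for each party, with
\begin{equation}\label{eq:LTW}
\norm{w_1\cdots w_N(\Theta\ox\Phi)-\Theta\ox\Psi}<\eps .
\end{equation}

Van Luijk, Stottmeister, Werner and Wilming \cite{LSWW} showed that in infinite bipartite systems one resource can serve for all $\Phi$, $\Psi$ and $\eps$, and that Connes' classification of factors governs when this happens. All pure states of a factor and its commutant are embezzling exactly in type $\III_1$. By the theorem of Connes and Haagerup \cite{Connes,Haagerup}, there is thus a single hyperfinite universal embezzler. Quantum fields \cite{LSWW}, critical fermions \cite{LSWcrit} and suitable gapped ground states \cite{LSWlarge} all realize this one object, and all of its pure states are approximately equivalent under local unitaries \cite{CS,LLSW}.

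Much less is known beyond two parties, where modular theory sees only the bipartitions. Van Luijk, Stottmeister and Wilming \cite{LSW} built an $N$-partite universal embezzler as an infinite tensor product of the vectors in \eqref{eq:LTW}; see also \cite[Sec.~8.2]{thesis}. It is also known that the types of the local factors do not decide multipartite properties \cite{LSW,HHYZ}. We address four questions.
\begin{enumerate}
\item\label{q1} Which $N$-partite systems have an embezzling state, and which are universal embezzlers?
\item\label{q2} Is there only one hyperfinite $N$-partite universal embezzler?
\item\label{q3} Does embezzlement make all pure states of a system equivalent, as it does for two parties?
\item\label{q4} Do multipartite embezzlers occur as ground states of local Hamiltonians?
\end{enumerate}
Questions \ref{q1} and \ref{q4} were posed as open problems in \cite{LSW}. The rest of the introduction describes the answers.

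\subsection*{Multipartite systems and universal embezzlers}

An \emph{$N$-partite system} $\X=(\HH;\M_1,\dots,\M_N)$ consists of pairwise commuting von Neumann algebras on a separable Hilbert space that together generate $\B(\HH)$. This is a factorization in the sense of Murray and von Neumann \cite{MvN}. A \emph{local unitary} is a product $u_1\cdots u_N$ of unitaries $u_i\in\M_i$. For a density operator $\rho$ on $\HH$, put
\begin{equation}\label{eq:kappa}
\kappa(\rho)=\sup_{\K}\ \sup_{\Phi,\Psi\in\K}\ \inf_u\ \big\|u(\rho\ox\pr\Phi)u^*-\rho\ox\pr\Psi\big\|_1 .
\end{equation}
Here $\K$ runs over finite-dimensional $N$-partite systems, $\Phi,\Psi$ over unit vectors, and $u$ over local unitaries of $\X\ox\K$. As in \cite{LSW}, $\rho$ is \emph{embezzling} if $\kappa(\rho)=0$, and $\X$ is a \emph{universal embezzler} if every density operator is embezzling.

Let $\U_N$ be the infinite tensor product of a dense countable set of finite-dimensional $N$-partite pure states, each taken infinitely often. We say that $\X$ has \emph{approximately local flip} if $\xi\ox\eta\mapsto\eta\ox\xi$ is a strong limit of local unitaries of $\X\ox\X$.

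\begin{introtheorem}[cf.\ Thms.~\ref{thm:absorb}, \ref{thm:host} and \ref{thm:unique}]\label{A}
Let $\X$ be an $N$-partite system.
\begin{enumerate}[(i)]
\item $\X$ is a universal embezzler if and only if $\X\cong\X\ox\U_N$.
\item $\X$ has an embezzling state if and only if the product state defining $\U_N$ is the restriction of a vector state to local subalgebras of $\X$.
\item $\X\cong\U_N$ if and only if $\X$ is a hyperfinite universal embezzler with approximately local flip.
\end{enumerate}
\end{introtheorem}

The proofs adapt the central sequence method of McDuff and Araki \cite{McDuff,Araki} and the use of the flip by Connes and by Effros and Rosenberg \cite{Connes,ER}.

\subsection*{Rigidity and the failure of uniqueness}

For two parties in Haag duality, the flip condition in (iii) is redundant. Our main result is that for three parties nothing like uniqueness survives without it.

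\begin{introtheorem}[cf.\ Thms.~\ref{thm:main} and \ref{thm:wild}]\label{B}
Let $N\ge3$. To every hyperfinite type $\III$ factor $\cP$ one can assign a hyperfinite $N$-partite universal embezzler $\Z_\cP$ satisfying Haag duality, in such a way that
\[
\Z_\cP\cong\Z_{\Q}\quad\Longrightarrow\quad\cP\cong\Q .
\]
Hyperfinite $N$-partite universal embezzlers with Haag duality cannot be classified by countable structures, and no system contains all of them as tensor factors.
\end{introtheorem}

Across each bipartition, $\Z_\cP$ is the standard form of the hyperfinite type $\III_1$ factor. We obtain it as $\X\ox\U_N$, where $\X$ is a tripartite system with $\M_3\cong\cP$. Tensoring with a universal embezzler erases the flow of weights of each single algebra. The theorem says that the relative position of three algebras still records it.

The mechanism is cryptographic. Alice holds the odd and Bob the even terms of a random sequence, and Charlie holds a copy of everything. Each term contains fresh secret keys, and is authenticated in the manner of Wegman and Carter \cite{WC} with the keys of its two neighbors. If Alice and Bob produce another valid sequence that agrees with the given one somewhere, then the nearest discrepancy is a successful forgery by one of them. So agreement at one site forces agreement at all sites, with an error that does not accumulate. This passage from pointwise to uniform closeness plays the role of property~(T) \cite{CJ}, although every algebra involved is hyperfinite. It lets us argue as in Popa's rigidity theory \cite{PopaBetti,PopaICM}.

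\subsection*{Limits of embezzlement}

A bipartite embezzling state implements every transition between pure states of a hyperfinite system in Haag duality \cite[Sec.~5.6]{LSWW}. In view of \eqref{eq:LTW}, one might expect the same for more parties.

\begin{introtheorem}[cf.\ Thm.~\ref{thm:transition}, Cor.~\ref{cor:diam} and Thm.~\ref{thm:kappa}]\label{C}
Let $N\ge3$ and $0<\delta<1$.
\begin{enumerate}[(i)]
\item There is a tripartite spin chain with a gapped ground state $\Omega$ and a local excitation $\Psi$ such that local operations cannot turn $\Omega$ into $\Psi$ with fidelity above $\delta$, whatever shared resource they consume.
\item There is a hyperfinite universal embezzler with Haag duality whose pure states, modulo local unitaries, form a space of the maximal diameter $2$.
\item There is an infinite tensor product system with $\delta\le\kappa(\rho)\le4\sqrt\delta$ for every $\rho$.
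\end{enumerate}
\end{introtheorem}

Table~\ref{tab} compares these statements with the bipartite theory.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|cc}
& $N=2$ \cite{LSWW} & $N\ge3$\\\hline\hline
Universal embezzlers up to isomorphism & one & continuum many\\
Their pure states are approximately equivalent & always & not always\\
Transitions in infinite systems can be embezzled & always & not always\\
$\inf_\rho\kappa(\rho)\in\{0,2\}$ & always & not always
\end{tabular}
\caption{Embezzlement in hyperfinite systems with Haag duality.}\label{tab}
\end{table}

\subsection*{Ground states as universal embezzlers}

Cut the plane into $N$ sectors with a common apex, and let party $i$ control those sites of $\ZZ^D$ whose first two coordinates lie in sector $i$. The GNS representation of a pure ground state then defines an $N$-partite system.

\begin{introtheorem}[cf.\ Thms.~\ref{thm:lattice} and \ref{thm:2d}]\label{D}
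Fix a partition into $N\ge3$ sectors. If $D\ge3$, there are translation-invariant finite-range Hamiltonians with a unique gapped ground state whose $N$-partite system is a universal embezzler. Continuum many isomorphism classes arise in this way. If $D=2$, no gapped ground state of a finite-range Hamiltonian gives a universal embezzler.
\end{introtheorem}

\section{Conclusion and outlook}

Universal embezzlement has an operator-algebraic description for any number of parties. It is an absorption property, and $\U_N$ is the canonical system that has it. With three or more parties, however, it no longer determines the system. The Hamiltonians in Theorem~\ref{D} all lie in the trivial gapped phase. That phase therefore contains continuum many large-scale structures of multipartite entanglement in the sense of \cite{LSWlarge}, each capable of every finite-dimensional embezzlement task.

Several questions remain. Our rigid systems have inequivalent pure states, and we do not know whether $\U_N$ is the only hyperfinite system, other than the trivial one, in which all pure states are approximately equivalent. Our Hamiltonians are engineered, and it would be interesting to know whether rigidity is common among natural ground states. We do not treat gapless systems in two dimensions, nor the part of the question in \cite{LSW} that concerns quantum fields.

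\subsection*{Notation and standing conventions}

Throughout, $N\ge2$ and factors have separable predual. Inner products are linear in the second argument. A column $a\in M_{d,1}(\M)$ is regarded as an operator $\HH\to\HH\ox\CC^d$. An \emph{observable} in $\M$ is a projection-valued measure on a standard Borel space with values in $\M$. For commuting observables we use the joint functional calculus and write $\one\{\cdots\}$ for spectral projections.

\section{Preliminaries}

\subsection{Systems and tensor products}

Let $\X=(\HH;\M_1,\dots,\M_N)$ be a system. For $I\subset\{1,\dots,N\}$, the algebra $\M_I=\bigvee_{i\in I}\M_i$ is a factor, because its center commutes with every $\M_j$. The system satisfies \emph{Haag duality} if $\M_I'=\M_{I^c}$ for all $I$. It is \emph{hyperfinite} if each $\M_i$ is generated by an increasing sequence of unital matrix subalgebras. An \emph{isomorphism} onto $(\K;\N_1,\dots,\N_N)$ is a unitary $W$ with $W\M_iW^*=\N_i$ for all $i$. Tensor products are taken party by party. Finite and infinite tensor products preserve hyperfiniteness and Haag duality; see \cite{LSW}. We view a tripartite system as $N$-partite by giving the other parties the algebra $\CC1$.

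A \emph{finite system} is a space $\K=\bigotimes_i\CC^{d_i}$ with its $N$ matrix algebras, and a \emph{finite state} is a unit vector in one. We write $\ket0$ for a fixed product vector. An \emph{ITP system} is a countable tensor product of finite systems relative to a sequence of finite states.

For each $(d_1,\dots,d_N)$ choose a countable dense set of finite states. List all of them as $\Psi_k\in\K_k$, $k\in\NN$, with each one repeated infinitely often, and set
\[
\U=\U_N=\bigotimes_k(\K_k,\Psi_k),\qquad\Omega_\U=\bigotimes_k\Psi_k .
\]
Removing finitely many factors does not change $(\U,\Omega_\U)$ up to isomorphism.

\begin{lemma}\label{lem:U}
$\U\ox\Y\cong\U$ for every ITP system $\Y$. In particular, $\U$ does not depend on the choices made.
\end{lemma}
\begin{proof}
A summable change of the reference vectors does not change an infinite tensor product. So we may assume that those of $\Y$ appear in the list. Now reorder the factors.
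\end{proof}

\subsection{Local contractions}

If $\rho$ is embezzling and $I$ is a nonempty proper set of parties, then $\rho$ restricts to an embezzling state on $\M_I$ in the sense of \cite{LSWW}. To see this, take $\Phi$ and $\Psi$ in \eqref{eq:kappa} to be shared between one party in $I$ and one outside. By \cite[Secs.~5.3, 5.4]{LSWW}, $\M_I$ is therefore of type $\III$ if $\X$ has an embezzling state, and of type $\III_1$ if $\X$ is a universal embezzler.

A \emph{local contraction} $\HH\to\HH\ox\K$ is a product $a_1\cdots a_N$ of contractions $a_i\in M_{d_i,1}(\M_i)$.

\begin{lemma}\label{lem:contr}
Let the isometry $V:\HH\to\HH\ox\K$ be a strong limit of local contractions. Then $V$ is a strong limit of maps $\xi\mapsto u(\xi\ox\ket0)$ with $u$ a local unitary. If all $\M_i$ have type $\III$, it is also a strong limit of isomorphisms $\X\to\X\ox\K$.
\end{lemma}
\begin{proof}
Fix unit vectors $\xi_1,\dots,\xi_r$. The function $\operatorname{Re}\sum_k\ip{V\xi_k}{a_1\cdots a_N\xi_k}$ has supremum $r$ over local contractions. Near the supremum, $a_1\cdots a_N\xi_k$ is close to $V\xi_k$ for every $k$. Write $a_i=b_i(\,\cdot\ox\ket0)$ with a contraction $b_i\in M_{d_i}(\M_i)$. The function is real-linear in each $b_i$, and the unit ball is the closed convex hull of the unitaries (Russo--Dye). So the supremum is unchanged if all $b_i$ are required to be unitary.

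In type $\III$ there are unitaries $r_i\in M_{d_i,1}(\M_i)$. Write $a_i=r_ib_i$ with $b_i\in\M_i$ and argue in the same way. If all $a_i$ are unitary, their product is an isomorphism.
\end{proof}

\section{Universal embezzlers}

\begin{theorem}\label{thm:absorb}
For a system $\X$ the following are equivalent.
\begin{enumerate}[(a)]
\item $\X$ is a universal embezzler.
\item For every finite state $\Psi$, the isometry $\xi\mapsto\xi\ox\Psi$ is a strong limit of local contractions.
\item $\X\cong\X\ox\U$.
\end{enumerate}
In particular, the tensor product of a universal embezzler with any system is a universal embezzler.
\end{theorem}

\begin{proof}
(c) $\Rightarrow$ (b): The vector $\Theta$ in \eqref{eq:LTW} for $\Phi=\ket0$ can be taken from the list, so it equals $\Psi_k$ for arbitrarily large $k$. Apply $w_1\cdots w_N$ to the $k$-th factor and let $k\to\infty$.

(b) $\Rightarrow$ (a): By Lemma~\ref{lem:contr} there are local unitaries with $u_n(\xi\ox\ket0)\to\xi\ox\Psi$ for all $\xi$. Then $u_n(\rho\ox\pr0)u_n^*\to\rho\ox\pr\Psi$ in trace norm. To pass from $\Phi$ to $\Psi$, go through $\ket0$.

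(a) $\Rightarrow$ (b): Let $\xi_1,\dots,\xi_r$ be orthonormal and let $\rho=\sum_kp_k\pr{\xi_k}$ with distinct $p_k>0$. Choose $\Theta$ and $w=w_1\cdots w_N$ as in \eqref{eq:LTW} with $\Phi=\ket0$. There is a local unitary $v$ for which $v(\rho\ox\pr0)v^*$ is as close as we like to $\rho\ox\pr\Theta$. The eigenvalues $p_k$ are simple, so we can arrange
\[
\norm{v(\xi_k\ox\ket0)-c_k\,\xi_k\ox\Theta}<\eps
\]
with phases $c_k$. These phases cancel in $v^*wv$, which maps $\xi_k\ox\ket0\ox\ket0$ to within $3\eps$ of $\xi_k\ox\ket0\ox\Psi$. Projecting the middle register onto $\ket0$ gives the required local contraction.

(b) $\Rightarrow$ (c): Put $\X_n=\X\ox\K_1\ox\dots\ox\K_n$. Embed its Hilbert space $\HH_n$ into that of $\X\ox\U$ by appending $\Psi_{n+1}\ox\Psi_{n+2}\ox\cdots$. Each $\X_n$ satisfies (b), hence (a), so its algebras have type $\III$. Take a dense sequence $(\xi_k)$ in $\HH$, and a dense sequence $(\eta_k)$ in the space of $\X\ox\U$ with $\eta_k\in\HH_k$. By Lemma~\ref{lem:contr} we can choose isomorphisms $V_n:\X_{n-1}\to\X_n$ inductively so that, with $W_n=V_n\cdots V_1$,
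\[
\norm{V_{n+1}\zeta-\zeta}<2^{-n}\qquad\text{for }\zeta\in\{W_n\xi_k,\ W_nW_m^*\eta_k:\ k\le m\le n\}.
\]
Then $W_n$ converges strongly to an isometry $W$. Since $\norm{WW_m^*\eta_k-\eta_k}\le2^{1-m}$ for $m\ge k$, this isometry is unitary, and so $W_n^*\to W^*$ strongly as well.

If $y$ belongs to the $i$-th algebra of $\X_m$, then $W^*yW=\lim_nW_n^*yW_n\in\M_i$. If $x\in\M_i$, the operators $x_n=W_nxW_n^*\ox1$ lie in the $i$-th algebra of $\X\ox\U$, are uniformly bounded, and satisfy $x_nW_n=W_nx$. Hence $x_n\to WxW^*$ strongly. So $W$ is an isomorphism.
\end{proof}

With Lemma~\ref{lem:U}, this shows that every ITP universal embezzler is isomorphic to $\U$. For the next result, let $\mathfrak A_i$ be the UHF algebra generated by the matrix algebras of party $i$ in $\U$.

\begin{theorem}\label{thm:host}
A system $\X$ has an embezzling density operator if and only if there are unital $*$-homomorphisms $\pi_i:\mathfrak A_i\to\M_i$ and a unit vector $\Omega\in\HH$ with
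\[
\ip\Omega{\pi_1(a_1)\cdots\pi_N(a_N)\Omega}=\ip{\Omega_\U}{a_1\cdots a_N\Omega_\U},\qquad a_i\in\mathfrak A_i .
\]
Every such $\Omega$ is embezzling.
\end{theorem}
\begin{proof}
Given $\pi_i$ and $\Omega$, take $\Theta=\Psi_k$ in \eqref{eq:LTW} and replace $w_i$ by $(\pi_i\ox\mathrm{id})(w_i)$. The error is unchanged, so $\Omega$ is embezzling.

Conversely, let $\rho$ be embezzling. Lemma~\ref{lem:contr} provides isomorphisms $V_k:\X\to\X\ox\K_k$ with $\norm{V_k\rho V_k^*-\rho\ox\pr{\Psi_k}}_1<2^{-k}$. Let $W_n=V_n\cdots V_1$, where each $V_k$ acts on the factor $\X$. The density operators
\[
W_n^*\big(\rho\ox\pr{\Psi_n}\ox\dots\ox\pr{\Psi_1}\big)W_n
\]
form a Cauchy sequence, with limit $\rho_\infty$ say. For $a\in\B(\K_m\ox\dots\ox\K_1)$, the operator $\pi(a)=W_n^*(1\ox a)W_n$ is independent of $n\ge m$. This defines a representation $\pi$ that maps $\mathfrak A_i$ into $\M_i$ and pulls $\rho_\infty$ back to the product state. That state is pure, so every unit eigenvector in the support of $\rho_\infty$ pulls back to it as well.
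\end{proof}

\begin{theorem}\label{thm:unique}
$\X\cong\U$ if and only if $\X$ is a hyperfinite universal embezzler with approximately local flip.
\end{theorem}
\begin{proof}
In $\U\ox\U$, the flips of the first $n$ factors are local and converge to the flip. For the converse, fix a unit vector $\Omega\in\HH$, and put $\Z=\X\ox\U\cong\X$ and $\zeta=\Omega\ox\Omega_\U$.

\emph{Claim.} Given finitely many vectors of $\Z$ and $\eps>0$, there are a finite system $\mathcal L$ and an isomorphism $\Z\to\mathcal L\ox\Z$ that maps them to within $\eps$ of $\mathcal L\ox\zeta$.

By density and linearity, we may take the vectors to be of the form $\xi\ox\phi\ox\bigotimes_{k>n}\Psi_k$. Choose a local unitary $u$ of $\X\ox\X$ with $u(\xi\ox\Omega)\approx\Omega\ox\xi$ for the relevant $\xi$. By Kaplansky's density theorem we may assume $u_i\in\M_i\ox\mathcal F_i$ with matrix algebras $\mathcal F_i\subset\M_i$. Purify the restriction of $\Omega$ to $\bigotimes_i\mathcal F_i$, and give the purifying register to party $1$. This yields a finite state $\Theta$. The norm of
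\[
\big((1-\pr\Omega)\ox1\big)\,u(\xi\ox\Theta)
\]
is the same as with $\Omega$ in place of $\Theta$, so it is small. It stays small if we replace $\Theta$ by a nearby $\Psi_k$ with $k>n$. Now $u$ is a local unitary of $\Z$, and the claim holds with $\mathcal L=\K_1\ox\dots\ox\K_n\ox\K_k$.

Let $(\eta_k)$ be dense in the space of $\Z$. By the claim we can choose, inductively, isomorphisms $V_n:\Z\to\mathcal L_n\ox\Z$ and unit vectors $\Theta_n\in\mathcal L_n$ with two properties. First, $\norm{V_n\zeta-\Theta_n\ox\zeta}<2^{-n}$. Second, $W_n=V_n\cdots V_1$ maps $\eta_1,\dots,\eta_n$ to within $2^{-n}$ of $\mathcal L_1\ox\dots\ox\mathcal L_n\ox\zeta$. Then
\[
J(\phi\ox\Theta_{m+1}\ox\Theta_{m+2}\ox\cdots)=\lim_nW_n^*(\phi\ox\Theta_{m+1}\ox\dots\ox\Theta_n\ox\zeta)
\]
defines an isometry on the space of $\Y=\bigotimes_n(\mathcal L_n,\Theta_n)$. The limit lies within $2^{-m}\norm\phi$ of $W_m^*(\phi\ox\zeta)$, so $J$ is onto by the second property. It carries each algebra of $\Y$ into the corresponding algebra of $\Z$. Since the latter algebras commute and $\Y$ satisfies Haag duality, these inclusions are equalities. Thus $\X\cong\Y$ is an ITP universal embezzler.
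\end{proof}

\section{Embezzlement and rigidity}

In this section $N\ge3$. Its main result is the following.

\begin{theorem}\label{thm:main}
For every hyperfinite type $\III$ factor $\cP$ there is a hyperfinite tripartite system $\X_\cP$ with Haag duality and $\M_3\cong\cP$, such that for all $N$-partite ITP systems $\Y,\Y'$,
\[
\X_\cP\ox\Y\cong\X_\Q\ox\Y'\quad\Longrightarrow\quad\cP\cong\Q .
\]
In particular, the universal embezzler $\Z_\cP=\X_\cP\ox\U_N$ determines $\cP$.
\end{theorem}

We construct the systems in Section~\ref{sec:chain}, prove the rigidity estimate in Section~\ref{sec:tamper}, and complete the proof in Section~\ref{sec:invariant}.

\subsection{The authenticated chain}\label{sec:chain}

Fix a finite field $\FF$ with $q\ge32$ elements. For $b\in\FF^4$ let $p_b(r)=\sum_{j=1}^4b^{(j)}r^j$. This is the usual polynomial hash \cite{denBoer}. Put $S=\FF^6$ and $\Sigma=S^\ZZ$, and write the terms of $z\in\Sigma$ as
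\[
z_n=(b_n,t_n^+,t_n^-),\qquad b_n=(k_n,a_n^+,a_n^-,m_n).
\]
The \emph{block} $b_n$ consists of a key, two pads and a message. We call $z$ \emph{valid} if its \emph{tags} $t_n^\pm$ satisfy
\begin{equation}\label{eq:tags}
t_n^\pm=a^\pm_{n\pm1}+p_{b_n}(k_{n\pm1}),\qquad n\in\ZZ .
\end{equation}
We write $z=(x,y)$, where $x$ collects the odd terms and $y$ the even terms.

A probability measure $\nu$ on $\{0,1\}^{2\ZZ+1}$ is \emph{admissible} if it is quasi-invariant and ergodic under changes of finitely many bits. It defines a measure $\mu=\mu_\nu$ on valid sequences as follows. Keys and pads are independent and uniform. The odd messages are independent of them and have law $\nu$. The even messages are $0$, and the tags are given by \eqref{eq:tags}.

\begin{lemma}\label{lem:indep}
Under $\mu$, the sequence $k_{\rm ev}=(k_n)_{n\text{ even}}$ is independent of $x$, and $(k_n,m_n)_{n\text{ odd}}$ is independent of $y$. The entries of $x$ other than the messages are independent, uniform, and independent of the messages. In a valid sequence, $z_n$ is a fixed function of $(z_{n-1},k_n,m_n,z_{n+1})$.
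\end{lemma}
\begin{proof}
Each pad enters exactly one tag, at a site of the opposite parity. Given the odd blocks and $k_{\rm ev}$, the odd tags are thus a translate of the even pads, so they are independent and uniform. This proves the statements about $x$, and the one about $y$ follows in the same way. Finally, \eqref{eq:tags} at the sites $n\mp1$ determines $a_n^\pm$, and \eqref{eq:tags} at $n$ then determines $t_n^\pm$.
\end{proof}

The countable group $G=\bigoplus_\ZZ S=G_{\rm odd}\oplus G_{\rm ev}$ acts freely on $\Sigma$ by translation. Let $G_n$ be the finite subgroup supported in $[-n,n]$. Let $\tilde\mu$ be a convex combination, with positive weights, of all translates of $\mu$. It is quasi-invariant.

\begin{lemma}\label{lem:tail}
In $L^\infty(\Sigma,\tilde\mu)$, every $G_{\rm ev}$-invariant function is a function of $x$, every $G_{\rm odd}$-invariant function is a function of $y$, and every $G$-invariant function is constant.
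\end{lemma}
\begin{proof}
Represent the function by a strictly invariant Borel function $f$. The last part of Lemma~\ref{lem:indep} defines $y(x,k_{\rm ev})$ for all arguments, and a finite change of the arguments changes it in finitely many places. If $f$ is $G_{\rm ev}$-invariant, Kolmogorov's zero-one law shows that for each $x$ the value $f(x,y(x,k_{\rm ev}))$ is almost surely a constant $f_0(x)$. Under any translate of $\mu$, the sequence $y$ differs in finitely many places from $y(x,k_{\rm ev})$, with $k_{\rm ev}$ uniform and independent of $x$. Hence $f=f_0(x)$ holds $\tilde\mu$-almost everywhere.

The second statement is proved in the same way, since the product of $\nu$ with a uniform product measure also obeys the zero-one law. If $f$ is $G$-invariant, then $f_0$ is $G_{\rm odd}$-invariant. The law of $x$ under $\mu$ is again such a product, so $f_0$ is constant.
\end{proof}

Let $\HH=L^2(\{(z,\bar z):\bar z-z\in G\})$, with the measure $\tilde\mu$ in $z$ and counting measure in $\bar z-z$. We think of $\bar z=(\bar x,\bar y)$ as the registers of Alice and Bob, and of $z$ as the register of Charlie. Translations of $z$ or of $\bar z$ by elements of $G$ are nonsingular, so they act by Koopman unitaries. We define three algebras:
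\begin{itemize}
\item $\M_1$ is generated by the functions of $\bar x$ and the translations of $\bar x$;
\item $\M_2$ is generated by the functions of $\bar y$ and the translations of $\bar y$;
\item $\M_3$ is generated by the functions of $z$ and the translations of $z$.
\end{itemize}
Put $\X_\nu=(\HH;\M_1,\M_2,\M_3)$. Up to isomorphism it depends only on the measure class of $\nu$. The unit vector
\[
\Omega(z,\bar z)=\delta_{z,\bar z}\,\big(\tfrac{d\mu}{d\tilde\mu}(z)\big)^{1/2}
\]
gives meaning to the formal sum $\sum_z\sqrt{\mu(z)}\,\ket x\ket y\ket z$.

\begin{proposition}\label{prop:system}
$\X_\nu$ is a hyperfinite system with Haag duality. Every hyperfinite type $\III$ factor is isomorphic to $\M_3$ for some admissible $\nu$.
\end{proposition}
\begin{proof}
Functions and translations of finitely many coordinates generate full matrix algebras, which gives hyperfiniteness. The algebras $\M_3$ and $\M_{12}=\M_1\vee\M_2$ are the left and right regular representations of $L^\infty(\Sigma,\tilde\mu)\rtimes G$. They are commutants of each other, and $L^\infty(\Sigma,\tilde\mu)$ is maximal abelian in each \cite{FM}. They are factors by Lemma~\ref{lem:tail}, so they generate $\B(\HH)$.

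Let $a\in(\M_2\vee\M_3)'=\M_2'\cap\M_{12}$ have Fourier coefficients $a_g\in L^\infty(\Sigma,\tilde\mu)$. Since $a$ commutes with the functions of $\bar y$, we have $a_g=0$ unless $g\in G_{\rm odd}$. Since $a$ commutes with the translations of $\bar y$, each $a_g$ is $G_{\rm ev}$-invariant, and so it is a function of $\bar x$. The partial Fourier sums over $G_n$ therefore lie in $\M_1$. They are conditional expectations of $a$ and converge strongly to it. Hence $(\M_2\vee\M_3)'=\M_1$, and the remaining bipartition is symmetric.

On the support of $\mu$, the measures $\tilde\mu$ and $\mu$ are equivalent, and two sequences lie in one $G$-orbit exactly when their blocks differ in finitely many places. The corresponding corner of $\M_3$ is thus $\R\ox\cP_\nu$. Here $\R$ is the hyperfinite $\mathrm{II}_1$ factor, and $\cP_\nu$ is the factor of eventual equality of bit strings with the measure $\nu$.

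A hyperfinite type $\III$ factor $\cP$ is the factor of an ergodic hyperfinite equivalence relation, and $\R\ox\cP\cong\cP$ \cite{Connes,Krieger,Haagerup}. Such a relation embeds into eventual equality \cite{DJK}. Push its measure forward and average the translates. This gives an admissible $\nu$ for which $\cP$ is a corner of $\cP_\nu$. So $\cP$ is a corner of $\M_3$, and in type $\III$ this means $\M_3\cong\cP$.
\end{proof}

We let $\X_\cP$ be $\X_\nu$ for one such $\nu$.

For $0<\lambda<1$, let $\nu_\lambda$ be the Bernoulli measure with weights $\frac1{1+\lambda},\frac\lambda{1+\lambda}$. It gives type $\III_\lambda$. In this case $\Omega$ is prepared from a product state by a circuit of finite depth and range: prepare Charlie's blocks in superposition, add the tags \eqref{eq:tags}, and copy each term to Alice or Bob. Conjugating an on-site Hamiltonian by this circuit shows that $\Omega$ is the unique gapped ground state of a commuting finite-range Hamiltonian on a three-leg ladder. It is translation invariant once two sites are grouped into a rung.

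\subsection{The rigidity estimate}\label{sec:tamper}

Let $\N_1,\N_2,\N_3$ be commuting von Neumann algebras on an arbitrary Hilbert space, let $\xi$ be a unit vector there, and put $\Xi=\Omega\ox\xi$. Let $\hat x$ be any observable in $\M_1\ox\N_1$ with values in $S^{2\ZZ+1}$, and $\hat y$ any observable in $\M_2\ox\N_2$ with values in $S^{2\ZZ}$. Write $\hat z=(\hat x,\hat y)$. The observables $z$ and $\hat z$ commute, and $\PP$ denotes their joint law in $\Xi$.

\begin{lemma}\label{lem:tamper}
For every $j\in\ZZ$,
\[
\PP\big(\hat z\text{ is valid},\ \hat b_j=b_j,\ \hat z\ne z\big)\le\frac{16}q\,\PP(\hat z\ne z).
\]
\end{lemma}
\begin{proof}
For each $a\in\M_1$ there is a function $a_0$ with $\ip\Omega{f(z)a\Omega}=\int f(z)a_0(x)\,d\mu$ for all $f$. This is clear for a function of $\bar x$ times a translation of $\bar x$, and it passes to weak limits. Apply it to the slices by $\xi$ of the spectral projections of $\hat x$. We find that the conditional law of $\hat x$ given $z$ depends only on $x$. By Lemma~\ref{lem:indep}, each even key is therefore uniform given $(x,\hat x)$. Likewise, each odd key is uniform given $(y,\hat y)$.

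Let $E$ be the event that $\hat z$ is valid and $\hat b_j=b_j$. Let $\sigma$ be the least odd $n>j$ with $\hat b_n\ne b_n$, and $\tau$ the least even one, with value $\infty$ if there is none. On $E\cap\{\sigma=n<\tau\}$ we have $\hat b_{n-1}=b_{n-1}$. Subtracting the equations \eqref{eq:tags} for $\hat z$ and $z$ gives
\[
p_{\hat b_n-b_n}(k_{n-1})=\hat t_n^--t_n^- .
\]
The polynomial is nonconstant and has degree at most $4$. Its coefficients, the right-hand side and the event $\{\sigma=n\}$ are all determined by $(x,\hat x)$. Hence
\[
\PP(E,\ \sigma=n<\tau)\le\tfrac4q\,\PP(\sigma=n).
\]
Sum over $n$, and add the same estimate for $\tau$. The probability that $E$ holds and the blocks differ somewhere to the right of $j$ is then at most $\frac8q\PP(\hat z\ne z)$. The tags $t^+$ give the same bound to the left of $j$. Valid sequences with equal blocks are equal, so the claim follows.
\end{proof}

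\begin{corollary}\label{cor:rigid}
For $b\in\FF^4$ put $\zeta_b=\one\{b_0=b\}\,\Xi$. If $\hat\zeta_b$ is any vector in the range of $\one\{\hat z\text{ valid},\ \hat b_0=b\}$, then
\[
\PP(\hat z\ne z)\le2\sum_b\norm{\zeta_b-\hat\zeta_b}^2 .
\]
\end{corollary}
\begin{proof}
Take $j=0$ in the lemma. Since $q\ge32$, it gives $\PP(\hat z\ne z)\le2\,\PP(E^c)$. Moreover,
\[
\PP(E^c)=\sum_b\big\|(1-\one\{\hat z\text{ valid},\ \hat b_0=b\})\zeta_b\big\|^2\le\sum_b\norm{\zeta_b-\hat\zeta_b}^2.\qedhere
\]
\end{proof}

Thus finitely many vectors control the whole infinite sequence.

\subsection{Transitions that cannot be embezzled}

\begin{theorem}\label{thm:transition}
Let $\Psi=\sqrt q\,\one\{k_0=0\}\,\Omega$. For all commuting $\N_1,\N_2,\N_3$, all unit vectors $\xi$ and all unitaries $u_i\in\M_i\ox\N_i$,
\[
\big\|(\pr\Psi\ox1)\,u_1u_2u_3(\Omega\ox\xi)\big\|^2\le\frac{17}q .
\]
\end{theorem}
\begin{proof}
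Take $\hat x=u_1^*\bar xu_1$ and $\hat y=u_2^*\bar yu_2$. The projection $\pr\Psi$ lies below $\one\{\bar z\text{ valid},\ \bar k_0=0\}$, which commutes with $u_3$. So the left-hand side is at most $\PP(\hat z\text{ valid},\ \hat k_0=0)$.

Since $u_1u_2$ commutes with $z$, the law $\PP$ is that of $(z,\bar z)$ in the vector $u_1u_2\Xi$. Hence $\hat z-z\in G$ almost surely. Letting $j\to-\infty$ in Lemma~\ref{lem:tamper} gives $\PP(\hat z\text{ valid},\ \hat z\ne z)\le16/q$. It remains to add $\PP(k_0=0)=1/q$.
\end{proof}

Mixed resources and local channels are covered by purifying and adding ancillas. For $\nu=\nu_\lambda$, the vector $\Psi$ is prepared by the same circuit as $\Omega$ with one input changed. The two vectors then differ by a unitary on three consecutive sites of the chain.

\begin{corollary}\label{cor:diam}
No $\X_\nu\ox\U_N$ is isomorphic to $\U_N$. There is a hyperfinite universal embezzler with Haag duality in which
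\[
\sup_{\eta,\eta'}\ \inf_u\ \big\|u\pr\eta u^*-\pr{\eta'}\big\|_1=2,
\]
where $\eta,\eta'$ are unit vectors and $u$ is a local unitary.
\end{corollary}
\begin{proof}
Two unit vectors of $\U_N$ are close to $\Phi\ox\bigotimes_{k>n}\Psi_k$ and $\Phi'\ox\bigotimes_{k>n}\Psi_k$ for large $n$. By \eqref{eq:LTW} they are approximately equivalent under local unitaries. In $\X_\nu\ox\U_N$ this fails by Theorem~\ref{thm:transition}, applied with the parties $3,\dots,N$ merged. For the second claim, tensor $\U_N$ with the infinite tensor product of the pairs $(\X_\nu,\Omega)$ for $q=32,64,128,\dots$, and apply the theorem to each factor in turn.
\end{proof}

\subsection{Recovering the factor}\label{sec:invariant}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Merge the parties $3,\dots,N$ and tensor with $\U_3$. By Lemma~\ref{lem:U} we may then assume that one tripartite system $\Z$, with algebras $\mathcal Z_1,\mathcal Z_2,\mathcal Z_3$, has two decompositions
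\[
\Z=\X_\nu\ox\U=\X_{\nu'}\ox\U .
\]
The first gives observables $z$ in $\mathcal Z_3$ and $\bar z$ in $\mathcal Z_1\vee\mathcal Z_2$, and the vector $\Xi=\Omega\ox\Omega_\U$. The second gives $z'$, $\bar z'$ and $\Xi'$. We will show that the two actions of $G$ on $\Sigma$ are stably orbit equivalent.

\emph{Step 1: functions of $\bar z'$ are uniformly close to a small subspace.}
In the first decomposition, let $\W_n$ be the group generated by two kinds of local unitaries. The first kind are the phases $\chi(\bar z_j-z_j)$, with $|j|>n$ and $\chi$ a character of $S$. The second kind are the transpositions of two equal factors of $\U$ beyond the $n$-th. The space of fixed vectors is
\[
L_n=\one\{\bar z-z\in G_n\}\HH\ox\K_1\ox\dots\ox\K_n\ox\bigotimes_{k>n}\Psi_k .
\]
For the transpositions, note that any finite set of factors can be permuted onto a disjoint set. So a fixed vector of the tail is a multiple of the reference vector.

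The projections $e_n$ onto $L_n$ increase to $1$. Since $e_n\eta$ lies in the closed convex hull of $\W_n\eta$, every vector $\eta$ satisfies
\begin{equation}\label{eq:hull}
\norm{(1-e_n)\eta}\le\sup_{W\in\W_n}\norm{W\eta-\eta}\le2\norm{(1-e_n)\eta}.
\end{equation}
For $W\in\W_n$, apply Corollary~\ref{cor:rigid} in the second decomposition, with $\hat z=W^*\bar z'W$ and $\hat\zeta_b=W^*\zeta_b$. By \eqref{eq:hull}, $\PP(\hat z\ne z')\to0$ as $n\to\infty$, uniformly in $W$. If $f$ is a Borel function with $|f|\le1$, then $f(z')\Xi'=f(\bar z')\Xi'$, and therefore
\[
\norm{W^*f(\bar z')\Xi'-f(\bar z')\Xi'}\le\norm{W\Xi'-\Xi'}+2\,\PP(\hat z\ne z')^{1/2}.
\]
Using \eqref{eq:hull} again, we find an $n$ such that
\begin{equation}\label{eq:uniform}
\norm{(1-e_n)f(\bar z')\Xi'}^2\le\tfrac12\qquad\text{whenever }|f|\le1 .
\end{equation}

\emph{Step 2: $z$ and $\bar z'$ determine each other on sets of positive measure.}
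These two observables commute. Let $P$ be their joint law in $\Xi'$, and $P_z$ the conditional law of $\bar z'$ given $z$. The isometry $J:F\mapsto F(z,\bar z')\Xi'$ on $L^2(P)=\int^\oplus L^2(P_z)\,dP(z)$ intertwines the functions of $z$. As a module over these functions, $L_n$ is $L^2(\Sigma,\tilde\mu)\ox\CC^r$ with $r<\infty$. Hence $J^*e_nJ=\int^\oplus T_z\,dP(z)$, where $0\le T_z\le1$ and $T_z$ has rank at most $r$.

Let $f$ take independent random signs on the cylinder sets $c$ over $[-l,l]$. Averaging \eqref{eq:uniform} over the signs gives
\[
\frac12\le\int\sum_c\ip{\one_c}{T_z\one_c}\,dP(z)\le r\int\max_cP_z(c)\,dP(z).
\]
If almost every $P_z$ were atomless, the right-hand side would tend to $0$ as $l\to\infty$. So $P_z$ has an atom with positive probability. Selecting the first atom of maximal mass, in a Borel linear order of $\Sigma$, gives a Borel map $\varphi$ with $\one\{\bar z'=\varphi(z)\}\ne0$.

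Now exchange the two decompositions in Step 1. We obtain \eqref{eq:uniform} for the vectors $f(\bar z)\Xi=f(z)\Xi$ and a subspace $L_n'$ of the second decomposition. This subspace has finite multiplicity over the functions of $\bar z'$ as well. The same argument gives a Borel map $\psi$ with $\one\{z=\psi(\bar z')\}\ne0$.

\emph{Step 3: orbit equivalence.}
This step parallels the passage from measure equivalence to stable orbit equivalence \cite{Furman}. Let $\varsigma$ be a measure on $\Sigma\times\Sigma$ with the same null sets as the joint spectral measure of $(z,\bar z')$. Its marginals are equivalent to $\tilde\mu$ and $\tilde\mu'$. The translations of $z$ lie in $\mathcal Z_3$, so they commute with $\bar z'$. The translations of $\bar z'$ lie in $\mathcal Z_1\vee\mathcal Z_2$, so they commute with $z$. Thus $G\times G$ acts nonsingularly on $(\Sigma\times\Sigma,\varsigma)$.

Suppose that $B$ is invariant under $0\times G$. Then $\one_B(z,\bar z')$ commutes with the functions and translations of $\bar z'$, and with the algebras of Alice and Bob in the second copy of $\U$. These generate $\mathcal Z_1\vee\mathcal Z_2$, so the projection lies in $\mathcal Z_3$ by Haag duality. It also commutes with Charlie's factor in the first copy of $\U$, and with the functions of $z$, which are maximal abelian in $\M_3$. So it is a function of $z$. Symmetrically, a set invariant under $G\times0$ depends only on $\bar z'$, up to null sets. A set invariant under $G\times G$ gives a central projection of $\mathcal Z_3$, so the action is ergodic.

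By ergodicity, the graph of $\varphi$ meets some translate of the graph of $\psi$ in positive measure. The intersection $\Gamma$ is the graph of a Borel bijection $\theta:\Sigma_0\to\Sigma_0'$. After removing a null set from $\Gamma$, the marginals of $\varsigma|_\Gamma$ are equivalent to $\tilde\mu|_{\Sigma_0}$ and $\tilde\mu'|_{\Sigma_0'}$. So $\theta$ preserves the measure classes.

By the previous paragraph on invariant sets, $(0\times G)\Gamma$ equals $\Sigma_0\times\Sigma$ up to a null set. That is, $\bar z'\in\theta(z)+G$ for almost every $(z,\bar z')$ with $z\in\Sigma_0$. Apply this to the points $(z+g,\theta(z))$ of a translate of $\Gamma$. It shows that $\theta(z+g)-\theta(z)\in G$ for almost all $z$ with $z,z+g\in\Sigma_0$. The symmetric statement holds for $\theta^{-1}$.

Thus $\theta$ is an isomorphism of the restricted orbit relations, and it identifies a corner of $\cP$ with a corner of $\Q$ \cite{FM}. Both factors have type $\III$, so $\cP\cong\Q$.
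\end{proof}

\subsection{Non-classification}

The next proposition is a separability argument of the kind used for property~(T) in \cite{Ozawa,PopaICM}.

\begin{proposition}\label{prop:countable}
Let $\Z$ be a system. A family of pairwise singular admissible measures $\nu$, for each of which $\X_\nu$ is a tensor factor of $\Z$, is countable.
\end{proposition}
\begin{proof}
For each $\nu$, fix a decomposition $\Z=\X_\nu\ox\Y$, a unit vector $\Xi=\Omega\ox\xi$, and the vectors $\zeta_b$ of Corollary~\ref{cor:rigid}. If the family is uncountable, separability gives two members $\nu\ne\nu'$ with $\delta:=\sum_b\norm{\zeta_b-\zeta_b'}<\frac12$. The corollary, with $\hat z=\bar z'$ and $\hat\zeta_b=\zeta_b'$, gives $\PP(\bar z'\ne z)\le2\delta^2$ in the state $\Xi$. Choose a set $B$ with $\mu_\nu(B)=1$ and $\mu_{\nu'}(B)=0$. Then $\PP(\bar z'\in B)\le\norm{\Xi-\Xi'}^2\le\delta^2$. Hence $1=\PP(z\in B)\le3\delta^2<1$, a contradiction.
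\end{proof}

For $s\in\RR^\NN$, let $\nu(s)$ be the product measure under which the $n$-th bit, in some enumeration, is $1$ with probability $\frac12+\frac14\sin s_n$. Put $\Z_s=\X_{\nu(s)}\ox\U_N$. We use turbulence, as Sasyk and T\"ornquist did for Araki--Woods factors \cite{ST}.

\begin{theorem}\label{thm:wild}
No system has every $\Z_s$ as a tensor factor. There is no Baire measurable assignment of countable structures $A_s$, in a countable language, such that $\Z_s\cong\Z_{s'}$ if and only if $A_s\cong A_{s'}$.
\end{theorem}
\begin{proof}
By Kakutani's theorem \cite{Kakutani}, $\nu(s)$ and $\nu(s')$ are equivalent if $\sum_n(\sin s_n-\sin s_n')^2<\infty$, and singular otherwise. Each equivalence class is a countable union of closed nowhere dense subsets of $\RR^\NN$. By Proposition~\ref{prop:countable}, the set of $s$ for which $\Z_s$ is a tensor factor of a given system is therefore meager. This proves the first claim. It also shows that each isomorphism class occurs for only a meager set of $s$.

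If $s-s'\in\ell^2$, the measures are equivalent and $\Z_s\cong\Z_{s'}$. The translation action of $\ell^2$ on $\RR^\NN$ is turbulent. By Hjorth's theorem, a Baire measurable assignment of countable structures whose isomorphism type is constant on $\ell^2$-cosets has a single isomorphism type on a comeager set \cite[Thm.~3.18, Prop.~3.25]{Hjorth}. So it cannot be a complete invariant.
\end{proof}

\section{Quantification of embezzlement}

A bipartite system with Haag duality either has an embezzling state or has $\kappa\equiv2$ \cite[Sec.~5.5]{LSWW}. With three parties we can add noise that one of them cannot detect, and it then cannot be filtered out.

\begin{theorem}\label{thm:kappa}
For $N\ge3$ and $0<\delta<1$ there is an ITP system in which $\delta\le\kappa(\rho)\le4\sqrt\delta$ for every density operator $\rho$.
\end{theorem}
\begin{proof}
To Alice's share of each $\Psi_k$, apply the isometry
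\[
\phi\mapsto\sqrt{1-\delta}\,\phi\ox\ket\perp+\sqrt\delta\,\ket\perp\ox\phi ,
\]
where $\ket\perp$ is an additional basis vector and the second register goes to Charlie. Call the result $\Psi_k^\delta$, and consider the ITP system with these reference vectors. The states $\Psi_k^\delta$ and $\Psi_k\ox\ket\perp$ are at trace-norm distance $2\sqrt\delta$. Using a distant factor in \eqref{eq:LTW} therefore gives $\kappa(\rho)\le4\sqrt\delta$.

The lower bound uses the tensorization of maximal correlation \cite{Witsenhausen,Beigi}. In one factor, let $a$ belong to Alice and $b$ to Bob, with $b$ of mean zero. Then
\[
|\ip{a\Psi_k^\delta}{b\Psi_k^\delta}|=(1-\delta)|\ip{a\Psi_k}{b\Psi_k}|\le\sqrt{1-\delta}\,\norm{a\Psi_k^\delta}\,\norm{b\Psi_k^\delta}.
\]
Let $\Omega'=\bigotimes_{k>n}\Psi_k^\delta$, and let $e_1,e_2$ project onto its cyclic subspaces for Alice and Bob. Both projections are tensor products over $k$, so
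\begin{equation}\label{eq:maxcorr}
\norm{e_1e_2-\pr{\Omega'}}\le\sqrt{1-\delta}.
\end{equation}

Since $\kappa$ is continuous in trace norm, we may assume $\rho=\rho_0\ox\pr{\Omega'}$ with $\rho_0$ invertible on the first $n$ factors. Write $\rho(\cdot)$ for expectation values, and let $\kappa'>\kappa(\rho)$. Embezzle the $d$-level GHZ state with error below $\kappa'$ and measure it. This gives POVMs $(a_j)\subset\M_1$ and $(b_j)\subset\M_2$ whose joint law is within $\kappa'/2$, in total variation, of the uniform law on the diagonal. The set $I=\{j:\rho(a_j)\le d^{-1/2}\}$ omits at most $\sqrt d$ outcomes, so
\[
\sum_{j\in I}\rho(a_jb_j)\ge1-d^{-1/2}-\kappa'/2 .
\]
Let $\bar a_j,\bar b_j$ be the slices of $a_j,b_j$ by $\Omega'$. For $j\in I$ we have $\norm{\bar a_j}\le\norm{\rho_0^{-1}}d^{-1/2}$. By \eqref{eq:maxcorr},
\[
\rho(a_jb_j)\le\rho_0(\bar a_j\bar b_j)+\sqrt{1-\delta}\,\rho(a_j)^{1/2}\rho(b_j)^{1/2}.
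\]
The sum over $I$ is thus at most $\norm{\rho_0^{-1}}d^{-1/2}+\sqrt{1-\delta}$. Letting $d\to\infty$ gives $\kappa'\ge2(1-\sqrt{1-\delta})\ge\delta$.
\end{proof}

\section{Embezzling entanglement from ground states}

All spins are finite-dimensional, and all interactions are uniformly bounded and of finite range. A ground state is \emph{gapped} if its GNS Hamiltonian has a one-dimensional kernel and no spectrum in some interval $(0,\gamma)$. Such a state is pure. Together with a partition of the lattice into regions $\Gamma_1,\dots,\Gamma_N$ it defines a system, in which $\M_i$ is the weak closure of the observables in $\Gamma_i$.

\begin{theorem}\label{thm:lattice}
Let $N\ge3$, $D\ge3$ and $R>0$. There are translation-invariant Hamiltonians $H_\lambda$ on $\ZZ^D$, $0<\lambda<1$, each with a unique ground state, which is gapped, and with the following property. Suppose that the regions $\Gamma_i$ are invariant under translation in the last coordinate and all meet one ball of radius $R$. Then the system of $H_\lambda$ is a universal embezzler, and each isomorphism class occurs for at most countably many $\lambda$.
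\end{theorem}

\begin{theorem}\label{thm:2d}
For a gapped ground state on $\ZZ^2$ and a partition into $N\ge3$ sectors with a common apex, the system is not a universal embezzler.
\end{theorem}

\subsection{A universally embezzling ladder}

We construct a ladder with $N$ legs whose ground state contains, with small amplitude, every stage of every quantum computation. The encoding of a computation in local terms goes back to Feynman and Kitaev \cite{KSV}, and to \cite{GI} in the translation-invariant case. We add two features. Every party holds a copy of the classical record of the computation, and every computation has an idle twin of exactly the same amplitude.

On each rung, every leg carries a qubit and a classical symbol. Let $\K=(\CC^2)^{\ox N}$ be the space of the qubits of one rung. Fix a finite set $\G$ of unitaries on $\K\ox\K$ that contains the identity and the swap, and whose products are dense in the unitary group. The symbols are a blank $\square$, left ends $\Ls_0,\Ls_1$, a right end $\Rs$, records $g\in\G$, and heads $\lhd$ and $\rhd_g$ for $g\in\G$. The \emph{moves} are as follows, with $a\in\{0,1\}$ and $g,h,h'\in\G$:
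\[
\begin{array}{rcl@{\qquad}l}
\square\ \square\ \square&\to&\Ls_a\ {\lhd}\ \Rs&\\
\Ls_a\ {\lhd}&\to&\Ls_a\ {\rhd_g}&\text{with gate $g$ if $a=1$},\\
{\rhd_g}\ h&\to&h\ {\rhd_g}&\text{with the swap gate},\\
{\rhd_g}\ \Rs\ \square&\to&{\lhd}\ g\ \Rs&\\
h\ {\lhd}\ h'&\to&{\lhd}\ h\ h'.&
\end{array}
\]
A gate acts on the qubits of the two rungs concerned. Where none is listed, the gate is the identity. A move $s\to s'$ at a given position defines the operator $T=(\ket{s'}\langle s|)^{\ox N}\ox(\text{gate})$. Let $P_j$ project onto the state of rung $j$ in which all symbols are blank and all qubits are $\ket0$. The Hamiltonian is
\begin{equation}\label{eq:H}
H=\sum_j(1-P_j)-\epsilon\sum_T(T+T^*).
\end{equation}

We use Yarotsky's theorem on small finite-range perturbations of a sum of on-site terms with nondegenerate gapped ground states \cite{Y1,Y2}. For all sufficiently small $\epsilon\ge0$, each finite-volume Hamiltonian $H_\Lambda$ has a nondegenerate ground state $\Omega_\Lambda$. These converge to a state $\omega$, which is the unique infinite-volume ground state and is gapped.

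\begin{proposition}\label{prop:ladder}
For small $\epsilon>0$, the system defined by $\omega$ and the $N$ legs is a universal embezzler.
\end{proposition}

\begin{proof}
\emph{Step 1: rods.}
A \emph{rod} is a word $\Ls_a\,w\,{\rhd_g}\,w'\,\Rs$ or $\Ls_a\,w\,{\lhd}\,w'\,\Rs$, where $w,w'$ are words in $\G$. In the second form, $w'$ may be empty only if $w$ is. We call $a$ the \emph{label} of the rod. A \emph{configuration} is a concatenation of rods and blanks. Moves and inverse moves take configurations to configurations.

Exactly one inverse move applies to each rod, and repeating it erases the rod. So each rod $r$ has a unique history starting from blanks. Applying the gates of this history to $\ket0$ defines a vector $\Phi_r\in\K^{\ox|r|}$. For label $0$ we have $\Phi_r=\ket0$.

Consider a rod of label $1$ and length $\ell$. One sweep of the head applies a freely chosen $g$ to the rungs $1$ and $2$. It then carries the content of rung $2$ to rung $\ell-1$, shifts the contents in between to the left, and adds a fresh rung. So the rungs from the second on form a queue, and sweeps with $g=1$ bring any content to its front. The choice $g=\text{swap}$ exchanges the front with rung $1$. Any gate from $\G$ can thus be applied to any ordered pair of contents. Permutations of rungs are local unitaries. It follows that every finite state can be approximated by applying a product of contractions, one for each party, to some $\Phi_r$. So it is enough to verify Theorem~\ref{thm:absorb}(b) for the vectors $\Phi_r$.

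\emph{Step 2: the ground state.}
For a configuration $c$ on an interval $\Lambda$, let $e_c=\ket c^{\ox N}\ox\Phi_c$. Here $\Phi_c$ is the product of the vectors $\Phi_r$ of its rods, with $\ket0$ on the blanks. These orthonormal vectors span a subspace that is invariant under $H_\Lambda$. It contains $\Omega_\Lambda$ at $\epsilon=0$, and hence for all small $\epsilon$ by nondegeneracy and continuity.

Each $T$ and $T^*$ maps $e_c$ to another such vector or to $0$. The matrix of $H_\Lambda$ thus has nonpositive off-diagonal entries, and we may write
\[
\Omega_\Lambda=\sum_c\psi_\Lambda(c)\,e_c,\qquad\psi_\Lambda\ge0 .
\]
Left ends never move, and the moves treat both labels alike. So this matrix is invariant under exchanging $\Ls_0$ and $\Ls_1$ at any one position. By nondegeneracy, \emph{$\psi_\Lambda(c)$ does not depend on the labels in $c$.}

\emph{Step 3: every rod occurs.}
The state $\omega$ defines a shift-invariant law on symbol sequences, which is ergodic because $\omega$ is pure. Blanks have positive probability, since $\omega$ minimizes the energy density and so $\omega(1-P_j)=O(\epsilon)$.

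For a word $s$ on a finite interval, let $Q_s$ project onto the states in which all legs show $s$. Suppose that $s'$ arises from $s$ by a move or an inverse move, with operator $T_0$, and that $\omega(Q_{s'})=0$. In the GNS representation $Q_{s'}\Omega=0$, and hence $[H,Q_{s'}]\Omega=0$. The on-site terms commute with $Q_{s'}$, so $\sum_TQ_{s'}T\Omega=0$, where the sum runs over the moves and inverse moves that overlap the interval. By Step 2, the inner products of the summands are nonnegative. So each summand vanishes, and $\omega(Q_s)=\omega(T_0^*Q_{s'}T_0)=0$. The set of words of positive probability is therefore closed under moves and inverse moves.

By ergodicity, this set contains arbitrarily long words that begin and end with a blank. Such words are configurations, so we can erase their rods and build any other rod that fits. Thus every rod has positive probability, and almost surely it occurs infinitely often.

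\emph{Step 4: embezzlement.}
Fix a rod $r$ of label $1$, and call an occurrence of $r$ with either label a \emph{copy}. Given $n$, choose an interval $I$ that contains at least $n$ copies with probability at least $1-1/n$. The labels of the first $n$ copies form a string in $\{0,1\}^n$, which is conditionally uniform by Step 2.

The symmetric chain decomposition \cite{BTK} gives a set $A\subset\{0,1\}^n$ and an injection $\beta:A\to\{0,1\}^n$ that changes exactly one $0$ into a $1$. Its size is $|A|=2^n-\binom n{\lfloor n/2\rfloor}\ge2^n(1-n^{-1/2})$.

Party $i$ applies the following operator $v_i$, controlled by its own symbols in $I$. Suppose that there are at least $n$ copies and that the label string is $\beta(\alpha)$ with $\alpha\in A$. Then $v_i$ changes this string to $\alpha$, and exchanges the party's qubits in the relabeled copy with an ancilla in the state $\ket0$. In all other cases $v_i$ gives $0$. The map on words is injective, so $v=v_1\cdots v_N$ is a local contraction.

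If $c$ is relabeled to $c'$, then $ve_c=e_{c'}\ox\Phi_r$ and $\psi_\Lambda(c')=\psi_\Lambda(c)$. Hence $v\Omega_\Lambda=Q\Omega_\Lambda\ox\Phi_r$, where $Q$ projects onto the event that there are at least $n$ copies and the label string lies in $A$. In the infinite-volume limit,
\[
\norm{v\Omega-\Omega\ox\Phi_r}^2=1-\omega(Q)\le2n^{-1/2}.
\]
Let $n\to\infty$ while translating $I$ to infinity. Then $v$ eventually commutes with each local observable. Since $\Omega$ is cyclic, $v\xi\to\xi\ox\Phi_r$ for every $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
Stack the ladder \eqref{eq:H} with the three-leg ladder of $\X_{\nu_\lambda}$ from Section~\ref{sec:chain}, placed on the first three legs. For every $x\in\ZZ^{D-1}$ and all $y_1,\dots,y_N\in\ZZ^{D-1}$ of length at most $2R$, put an independent copy of this stack on the lattice, with leg $i$ on the line $\{x+y_i\}\times\ZZ$. Each site carries finitely many spins, and the total Hamiltonian $H_\lambda$ is translation invariant and of finite range.

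A ground state of $H_\lambda$ restricts to the unique, pure ground state of each ladder. So it is the product of these states, and it is gapped. For a partition as in the theorem, one of the stacks has leg $i$ inside $\Gamma_i$ for every $i$. The system thus has both $\X_{\nu_\lambda}$ and the system of Proposition~\ref{prop:ladder} as tensor factors. The measures $\nu_\lambda$ are pairwise singular, so the claims follow from Theorem~\ref{thm:absorb} and Proposition~\ref{prop:countable}.
\end{proof}

\subsection{Two dimensions}

\begin{proof}[Proof of Theorem~\ref{thm:2d}]
Measure positions from the apex, and write $B_R$ for the ball of radius $R$. Suppose that the system is a universal embezzler. By Theorem~\ref{thm:absorb} and Lemma~\ref{lem:U}, it has an infinite tensor product of qubit GHZ states as a tensor factor. Let $s_i^{(n)}\in\M_i$ be the Pauli $Z$ operator of party $i$ in the $n$-th copy. As $n\to\infty$, we have $s_i^{(n)}\to0$ weakly and $s_i^{(n)}-s_j^{(n)}\to0$ strongly. The latter implies that $[s_i^{(n)},a]\to0$ strongly for $a\in\M_i$.

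Average $s_i^{(n)}$ over the unitary group of the sites in $\Gamma_i\cap B_R$, and apply Kaplansky's density theorem. For each $R$ and large $n$, we obtain contractions $b_i$ with finite support in $\Gamma_i\setminus B_R$ such that the unit vector $\eta_R=s_1^{(n)}\Omega$ satisfies
\begin{equation}\label{eq:ghz}
\norm{b_i\Omega-\eta_R}\le1/R\quad(i=1,2,3),\qquad|\ip\Omega{\eta_R}|\le1/R .
\end{equation}

Write the Hamiltonian as $\sum_xh_x$, with dynamics $\tau_t$ and gap $\gamma$. Let $f$ be a real Schwartz function with $\int f=1$ whose Fourier transform is supported in $(-\gamma,\gamma)$. Following Kitaev \cite[App.~D]{Kitaev}, put
\[
\tilde h_x=\int f(t)\,\tau_t(h_x)\,dt-\omega(h_x).
\]
Then $\tilde h_x\Omega=0$, and $\sum_x\tilde h_x$ generates $\tau_t$ as well. We use the standard Lieb--Robinson estimates for such filtered interactions \cite{NSY}. For every $\Lambda\subset\ZZ^2$, the sum $\sum_{x\in\Lambda}\tilde h_x$ generates a dynamics $\tau^\Lambda_t$, and for local $b$,
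\begin{equation}\label{eq:LR}
\norm{[\tau_s^\Lambda(\tilde h_x),b]}\le C_t\norm b\,\big(1+\operatorname{dist}(x,\operatorname{supp}b)\big)^{-3},\qquad|s|\le|t|,
\end{equation}
with $C_t$ independent of $x$, $\Lambda$ and $b$. Each $\tau_t^\Lambda$ preserves $\omega$, so it is implemented by a unitary $U_t^\Lambda$ that fixes $\Omega$.

No direction lies in the closures of three sectors. So there are a partition $\ZZ^2=\Lambda_1\cup\Lambda_2\cup\Lambda_3$ and $c>0$ such that $|x-y|\ge c(|x|+|y|)$ for $x\in\Lambda_i$ and $y\in\Gamma_i$. Put
\[
W_1=U_t^{\Lambda_1},\qquad W_2=U_t^{\Lambda_1\cup\Lambda_2}U_{-t}^{\Lambda_1},\qquad W_3=U_t^{\ZZ^2}U_{-t}^{\Lambda_1\cup\Lambda_2}.
\]
Duhamel's formula and \eqref{eq:LR} give
\[
\norm{W_ib_iW_i^*-b_i}\le|t|\,C_t\sum_{x\in\Lambda_i}\big(1+c(|x|+R)\big)^{-3}\longrightarrow0\qquad(R\to\infty).
\]
Since $W_i\Omega=\Omega$, it follows from \eqref{eq:ghz} that $\norm{W_i\eta_R-\eta_R}\to0$ for each $i$. But $W_3W_2W_1=e^{itH}$, so $\ip{\eta_R}{e^{itH}\eta_R}\to1$ for every $t$. Integrating against $f$ gives $|\ip\Omega{\eta_R}|^2\to1$, which contradicts \eqref{eq:ghz}.
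\end{proof}

\end{document}
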